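\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Unique continuation from a crack front in elasticity]
{Unique continuation from the front of a traction-free crack\\ in linear elasticity}
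\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong unique continuation property and a doubling inequality for the Lam\'e system at the front of a curved traction-free crack, in every dimension. The crack and its front are only of class $C^{1,\alpha}$, and the body may be inhomogeneous. It follows that every non-trivial displacement is asymptotic, at the front, to a non-zero field which is homogeneous of degree $k/2$ for some integer $k$. The proof uses no frequency function. It rests on Cauchy estimates with polynomial loss for the Williams expansion of the half-plane crack.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the order of vanishing and the asymptotic profile of an elastic displacement at the front of a curved crack $\Gamma$ whose two faces carry no traction. The displacement $u$ takes values in $\R^N$ and solves
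\begin{equation}\label{op}
\begin{cases}
-\dive\sigma(u)=Vu&\text{in }B_R\setminus\Gamma,\\
\sigma(u)\nu=0&\text{on both faces of }\Gamma.
\end{cases}
\end{equation}
Here $B_R\subset\R^N$, $N\ge2$, is the ball of radius $R$ centred at a point $0$ of the front, $\nu$ is the normal to $\Gamma$, and
\[
\sigma(u)=2\mu(x)e(u)+\lambda(x)(\dive u)\Id,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\]
The matrix potential $V$ accounts, for instance, for time-harmonic vibrations.

Linear fracture mechanics is built on the behaviour of $u$ at the front. Expansions in half-integer powers go back to Williams \cite{Wil} in the plane and to Hartranft and Sih \cite{HS} in space; see also \cite{ALPY}. For smooth data, full asymptotic expansions are available from \cite{DW,CD,CDD}. For rough cracks in the plane, the first singular term is studied in \cite{BCL}. An asymptotic expansion, however, does not say whether any of its terms is different from zero. This is the question of \emph{strong unique continuation}: can a non-trivial solution vanish to infinite order at a point of the front?

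The two classical approaches to such questions are weighted estimates, which originate with Carleman \cite{Car}, and the monotonicity of the Almgren frequency, used for this purpose by Garofalo and Lin \cite{GL}. For the Lam\'e system at interior points, strong unique continuation is due to Alessandrini and Morassi \cite{AM}. Their assumptions were weakened in \cite{LNW}, and then in \cite{LNUW} to Lipschitz $\mu$ and bounded $\lambda$. For regular boundary points we mention \cite{AE} for scalar equations and \cite{ARV} for plates.

At the edge of a crack, the available results concern the scalar equation $-\Delta u=fu$ and flat cracks. De Luca and Felli \cite{DF} and De Luca \cite{DL} treated Dirichlet conditions. The closest earlier work, and the starting point of the present one, is the paper of Felli and Siclari \cite{FS}. For Neumann conditions on a flat crack with $C^{1,1}$ edge, they used a monotonicity formula to prove strong unique continuation and to classify the blow-up limits. Their equation models antiplane shear, the only one of the three fracture modes that reduces directly to a scalar problem. Here we treat the full system. We are not aware of an earlier result of this kind for \eqref{op} with a curved crack or variable moduli, even with $C^\infty$ data.

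The system raises two difficulties. First, we know of no monotone frequency function for it, and the interior Carleman estimates depend on a reduction to the Laplacian that does not survive a $C^{1,\alpha}$ flattening of the crack. Second, the homogeneous solutions for the half-plane crack do not come from a self-adjoint eigenvalue problem on the sphere. Solutions of different degrees are not orthogonal, so the terms of an expansion could a priori be much larger than their sum.

We first show that this loss of orthogonality is only polynomial in the degree (Theorem \ref{t:model}). This fact is then used twice. It gives a Liouville theorem, which takes the place of a boundary Carleman estimate and shows that a non-trivial solution cannot decay like $\exp(-|x|^{-\delta})$ for any $\delta>0$. It also shows that frequencies up to a small power of $1/r$ are stable below the scale $r$. The two conclusions together bound the order of vanishing.

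We now list the assumptions. We put $n:=N-1$ and write $x=(x',x_n,x_N)\in\R^{N-2}\times\R\times\R$. We fix $L\ge1$, $q>N$ and $0<\alpha<\min\{1/2,1-N/q\}$. The upper bound on $\alpha$ is no restriction, since the hypotheses below become weaker as $\alpha$ decreases. The crack is
\[
\Gamma=\{x\in\R^N:\ x_n\ge g_1(x'),\ x_N=g_2(x',x_n)\},
\]
where $g_1=0$ if $N=2$, and
\begin{equation}\tag{H1}\label{h1}
g_i(0)=0,\qquad\nabla g_i(0)=0,\qquad\|\nabla g_i\|_{C^{0,\alpha}}\le L\qquad(i=1,2).
\end{equation}
We suppose that $B_R\setminus\Gamma$ is connected, as it is for small $R$. The modulus $\mu$ is Lipschitz, $\lambda$ is measurable, and in $B_R$
\begin{equation}\tag{H2}\label{h2}
\min\{\mu,\,2\mu+N\lambda\}\ge L^{-1},\qquad \mu+|\nabla\mu|+|\lambda|\le L,\qquad|\lambda(x)-\lambda(0)|\le L|x|^\alpha .
\end{equation}
The potential $V:B_R\to\R^{N\times N}$ satisfies
\begin{equation}\tag{H3}\label{h3}
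\big\||x|V\big\|_{L^q(B_R)}\le L .
\end{equation}
Both classes of potentials considered in \cite{FS} satisfy \eqref{h3} for some $q>N$. We call $N,R,L,q,\alpha$ \emph{the data}. A weak solution of \eqref{op} is a field $u\in H^1(B_R\setminus\Gamma;\R^N)$ such that
\[
\int_{B_R\setminus\Gamma}\sigma(u):\nabla\chi\,dx=\int_{B_R}Vu\cdot\chi\,dx
\]
for every $\chi\in H^1(B_R\setminus\Gamma;\R^N)$ vanishing near $\partial B_R$.

\begin{theorem}\label{t:ucp}
Assume \eqref{h1}--\eqref{h3} and let $u$ be a weak solution of \eqref{op}. If $\int_{B_r}|u|^2\,dx=O(r^k)$ as $r\to0^+$ for every $k\in\N$, then $u\equiv0$ in $B_R$.
\end{theorem}

This is a consequence of the following quantitative statement.

\begin{theorem}\label{t:doub}
Assume \eqref{h1}--\eqref{h3}. For every $\varepsilon>0$ there exist $r_*\in(0,R)$ and $C>0$, depending only on $\varepsilon$ and the data, with the following property. If $u\not\equiv0$ is a weak solution of \eqref{op}, then
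\begin{equation}\label{defN}
\cN:=1+\log\frac{\|u\|_{L^2(B_R)}}{\|u\|_{L^2(B_{r_*})}}
\end{equation}
is finite, and
\[
\int_{B_{2r}}|u|^2\,dx\le\exp\big(C\cN^{1+\varepsilon}\big)\int_{B_r}|u|^2\,dx\qquad\text{for all }0<r\le R/2 .
\]
\end{theorem}

The blow-up limits live on the complement of the half-plane crack
\[
\tG=\{x\in\R^N:\ x_n\ge0,\ x_N=0\}.
\]
For $k\in\N=\{0,1,2,\dots\}$, let $\cV_k$ be the space of fields that are homogeneous of degree $k/2$ and solve \eqref{op} weakly in every ball, with crack $\tG$, constant moduli $\lambda(0),\mu(0)$, and $V=0$. These spaces are described in Proposition \ref{p:Vk}. None of them is trivial, so the exponent $1+\varepsilon$ above cannot be replaced by a number smaller than $1$.

\begin{theorem}\label{t:asym}
Assume \eqref{h1}--\eqref{h3} and let $u\not\equiv0$ be a weak solution of \eqref{op}. There exist $k_0\in\N$ and $\Phi\in\cV_{k_0}\setminus\{0\}$ such that, as $r\to0^+$,
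\[
r^{-k_0/2}u(r\,\cdot)\to\Phi\quad\text{and}\quad r^{1-k_0/2}(\nabla u)(r\,\cdot)\to\nabla\Phi\qquad\text{in }L^2(B_1),
\]
the gradients being taken off the respective cracks. With the notation of Theorem \ref{t:doub}, $k_0\le C\cN^{1+\varepsilon}$.
\end{theorem}

Unique continuation therefore also holds in terms of the displacement of a single face, and in terms of the stored energy.

\begin{corollary}\label{c:main}
Assume \eqref{h1}--\eqref{h3} and let $u$ be a weak solution of \eqref{op}.
\begin{enumerate}
\item[(i)] If the trace of $u$ on one face of $\Gamma$ is $O(|x|^k)$ as $x\to0$ for every $k\in\N$, then $u\equiv0$.
\item[(ii)] If $V=0$, then either $u$ is an infinitesimal rigid motion, or there is an integer $k\ge1$ such that
\[
\lim_{r\to0^+}r^{2-N-k}\int_{B_r\setminus\Gamma}\sigma(u):e(u)\,dx\in(0,\infty).
\]
\end{enumerate}
\end{corollary}

In Section \ref{s:straight} we straighten the crack. Section \ref{s:model} studies the half-plane crack and contains the Cauchy estimates and the Liouville theorem. Section \ref{s:carleman} provides an interior Carleman estimate with explicit dependence on the weight. These tools are combined in Section \ref{s:lower} into a lower bound for the local mass. Theorems \ref{t:ucp} and \ref{t:doub} are proved in Section \ref{s:approx}, and Theorem \ref{t:asym} and Corollary \ref{c:main} in Section \ref{s:blowup}. Unless otherwise stated, $C$ and $c$ denote positive constants that depend only on the data.

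\section{The problem with a straightened crack}\label{s:straight}

The map $G(x)=(x',\,x_n-g_1(x'),\,x_N-g_2(x',x_n))$ is a volume preserving $C^{1,\alpha}$ diffeomorphism of $\R^N$ with $G(0)=0$, $DG(0)=\Id$ and $G(\Gamma)=\tG$. Let $F=G^{-1}$. We fix a small $r_0\le\min\{1,R/8\}$, depending on the data, such that $F$ and $G$ are $2$-Lipschitz on $B_{4r_0}$. We write
\begin{gather*}
\Pi=\{y_N=0\},\qquad\Pi_\pm=\{y\in\Pi:\pm y_n>0\},\qquad E=\{y_n=y_N=0\},\\
\rho(y)=\dist(y,E),\qquad B_r^\pm=B_r\cap\{\pm y_N>0\}.
\end{gather*}
Gradients of functions of $y$ are taken in $\R^N\setminus\Pi$. We shall use the scale invariant norms
\[
\|f\|_r^2:=r^{-N}\int_{B_r}\big(|f|^2+r^2|\nabla f|^2\big)\,dy .
\]
Thus $\|f\|_t\le C\|f\|_r$ for $r/2\le t\le r$, and $\|f\|_r=r^\gamma\|f\|_1$ if $f$ is homogeneous of degree $\gamma$.

Let $\mathbb C_0X=\mu(0)(X+X^T)+\lambda(0)(\tr X)\Id$. If $u$ solves \eqref{op}, then $U:=u\circ F$ satisfies
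\begin{equation}\label{weakU}
\int\mathbb A\nabla U:\nabla\chi\,dy=\int WU\cdot\chi\,dy
\end{equation}
for all $\chi\in H^1(B_{r_0}\setminus\tG)$ vanishing near $\partial B_{r_0}$. Here $W=V\circ F$, the bilinear form $\mathbb A(y)$ is symmetric, and
\begin{equation}\label{AW}
|\mathbb A(y)-\mathbb C_0|\le C|y|^\alpha,\qquad\big\||y|W\big\|_{L^q(B_{r_0})}\le C .
\end{equation}

Korn's inequality in each of the two half-spaces gives
\begin{equation}\label{korn}
\int\mathbb C_0\nabla\chi:\nabla\chi\,dy\ge c\int|\nabla\chi|^2\,dy
\end{equation}
for every $\chi\in H^1(\R^N\setminus\Pi;\R^N)$ with bounded support. Since $|y|^{-1}\in L^s(B_1)$ for all $s<N$, \eqref{AW} and H\"older's inequality show that $r^2W(r\,\cdot)$ has norm at most $Cr^\alpha$ in $L^{\tilde q}(B_1)$, for some $\tilde q>N/2$. The Sobolev embedding in $B_1^\pm$ then yields
\begin{equation}\label{pot}
\int_{B_r}|W||f||g|\,dy\le Cr^{N-2+\alpha}\|f\|_r\|g\|_r\qquad(r\le r_0).
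\end{equation}

\begin{lemma}\label{l:cacc}
If $r_0$ is small enough, then $\|\nabla U\|_{L^2(B_t(y))}\le Ct^{-1}\|U\|_{L^2(B_{2t}(y))}$ whenever $B_{2t}(y)\subset B_{r_0}$.
\end{lemma}

\begin{proof}
Test \eqref{weakU} with $\zeta^2U$, where $\zeta$ is a cut-off function. By the symmetry of $\mathbb A$,
\begin{equation}\label{caccid}
\int\mathbb A\nabla(\zeta U):\nabla(\zeta U)=\int\mathbb A(U\otimes\nabla\zeta):(U\otimes\nabla\zeta)+\int W\zeta U\cdot\zeta U .
\end{equation}
The left side is at least $c\int|\nabla(\zeta U)|^2$, by \eqref{AW} and \eqref{korn}. The last term is at most $Cr_0^\alpha\int|\nabla(\zeta U)|^2$, by \eqref{pot} and Poincar\'e's inequality, and can be absorbed.
\end{proof}

\section{Homogeneous expansions for the half-plane crack}\label{s:model}

Let $\Sigma$ be one of the sets $\emptyset$, $\Pi$, $\tG$. A \emph{$\Sigma$-solution} in $B_r$ is a field $v\in H^1(B_r\setminus\Sigma;\R^N)$ such that $\int\mathbb C_0\nabla v:\nabla\chi=0$ for all $\chi\in H^1(B_r\setminus\Sigma;\R^N)$ vanishing near $\partial B_r$. It is \emph{entire} if it is a $\Sigma$-solution in every ball $B_r$. The case of interest is $\Sigma=\tG$. The other two occur as limits in Section \ref{s:lower}.

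\begin{theorem}\label{t:model}
There exist $C$ and $m$, depending only on $N$ and $L$, such that every $\Sigma$-solution $v$ in $B_r$ can be written as $v=\sum_{k\ge0}v_k$, where $v_k$ is an entire $\Sigma$-solution, homogeneous of degree $k/2$, and
\begin{equation}\label{cauchy}
\|v_k\|_r\le C(1+k)^m\|v\|_r .
\end{equation}
For even $k$, the field $v_k$ is a polynomial on each side of $\Pi$.
\end{theorem}

By \eqref{cauchy}, the series converges in $H^1(B_t\setminus\Sigma)$ for all $t<r$. Its terms are determined, one after the other, by blowing up at $0$. Hence they depend linearly on $v$ and do not depend on $r$.

The proof needs some preparation. All the statements leading to it are quantitative: the constants $C,m$ in a conclusion depend only on $N$, $L$ and the corresponding constants in the hypotheses. We allow $C$ and $m$ to increase from line to line.

A function $f$ on $B_1^+$ is \emph{moderate} if $\|f\|_{L^2(B_r^+)}\le C(1-r)^{-m}$ for $r<1$. We denote by $\cH$ the class of sums $\sum_{k\ge-m}f_k$ on $B_1^+$ with the following properties:
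\begin{itemize}
\item $f_k$ is harmonic in $\{y_N>0\}$ and homogeneous of degree $k/2$;
\item for odd $k$, $\|y_N^mf_k\|_{L^2(B_1^+)}\le C(1+|k|)^m$;
\item for even $k$, $f_k$ is a polynomial and $\|f_k\|_{L^2(B_1)}\le C(1+|k|)^m$.
\end{itemize}
The sums with only even $k$ form the subclass $\cH_0$. By the orthogonality of spherical harmonics, $\cH_0$ consists of the harmonic functions in the whole of $B_1$ that satisfy $\|f\|_{L^2(B_r)}\le C(1-r)^{-m}$. Both classes are preserved by the derivatives $\partial_j$ and by the rotation fields
\[
R_{ij}=y_i\partial_j-y_j\partial_i .
\]
Indeed, for odd $k$ one applies the interior gradient estimate on balls of radius $y_N/(2+|k|)$ and uses homogeneity. For even $k$ one uses balls of radius $1/(2+k)$.

\begin{lemma}\label{l:prim}
Every $g\in\cH$ equals $\partial_Nf^\flat$ for some $f^\flat\in\cH$. If $f$ is moderate and harmonic in $B_1^+$ and $\partial_Nf\in\cH$, then $f\in\cH$. Both statements hold with $\cH_0$ in place of $\cH$.
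\end{lemma}

\begin{proof}
Write $\bar y=(y',y_n)$, $X=\bar y\cdot\nabla_{\bar y}$ and $\mathcal D=\sum_{i<j\le n}R_{ij}^2$, so that $|\bar y|^2\Delta_{\bar y}=X(X+N-3)+\mathcal D$. Let $g$ be harmonic and homogeneous of degree $\gamma-1$. Then
\[
\mathcal Kg:=(2\gamma+N-4)y_Ng-|y|^2\partial_Ng
\]
is harmonic and homogeneous of degree $\gamma$. Using $Xg=(\gamma-1-y_N\partial_N)g$ and $\Delta_{\bar y}g=-\partial_N^2g$, we find
\[
\partial_N\mathcal Kg=\mathcal B g,\qquad\mathcal B:=\mathcal D+\gamma(\gamma+N-3).
\]
On spherical harmonics of degree $l$ in $\bar y$, the operator $\mathcal B$ is multiplication by $(\gamma-l)(\gamma+l+N-3)$.

If $\gamma\in\frac12+\mathbb Z$, these numbers have modulus at least $1/4$. Then $\mathcal B^{-1}$ is bounded by $4$ on $L^2(B_1^+,y_N^{2m}dy)$. It commutes with $\Delta$, $\partial_N$ and dilations, because the spectral projections of $\mathcal D$ are weighted averages over rotations of $\bar y$. So $\mathcal B^{-1}\mathcal Kg$ is a homogeneous harmonic primitive of $g$ with the required bound. If $g$ is a polynomial and $\gamma\ge2$, only degrees $l\le\gamma-1$ occur in $g$ and in $\mathcal Kg$. The multipliers are then at least $1$, and the same formula gives a polynomial. If $g$ is constant we take $gy_N$. Summing over the homogeneous terms gives $f^\flat$.

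If $\partial_Nf=g$, then $f-f^\flat$ is a harmonic function $a(\bar y)$ in $\{|\bar y|<1\}$. Integrating $y_N^{2m}|f-f^\flat|^2$ over $\{|\bar y|<r,\ 0<y_N<(1-r)/2\}$ shows that $\|a\|_{L^2(|\bar y|<r)}\le C(1-r)^{-m}$. Hence $a\in\cH_0$.
\end{proof}

\begin{remark}\label{r:poly}
Let $f$ be homogeneous of degree $\gamma$ in $\{y_N>0\}$, with $\partial_{y'}^\beta f\in H^1(B_1^+)$ for all $\beta$. The derivatives of high order vanish, since a non-zero homogeneous function of degree at most $-N/2$ is not in $L^2(B_1^+)$. Thus $f=\sum_\beta(y')^\beta f_\beta(y_n,y_N)$ is a polynomial in $y'$. Each $f_\beta$ has locally finite energy in two variables and is homogeneous of degree $\gamma-|\beta|$. Therefore $f_\beta=0$ unless $|\beta|\le\gamma$.
\end{remark}

We shall meet the scalar mixed conditions
\begin{equation}\label{mixed}
\partial_Nf=0\quad\text{on }\Pi_+\cap B_1,\qquad f=0\quad\text{on }\Pi_-\cap B_1 .
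\end{equation}
We say that $f$ has \emph{finite energy} if $f\in H^1(B_r^+)$ for all $r<1$.

\begin{lemma}\label{l:scalar}
Let $f$ be moderate, harmonic in $B_1^+$, and smooth up to $(\Pi_+\cup\Pi_-)\cap B_1$.
\begin{enumerate}
\item[(i)] If $f=0$ on $(\Pi_+\cup\Pi_-)\cap B_1$, then $f\in\cH_0$ and $f$ is odd in $y_N$.
\item[(ii)] If $f$ satisfies \eqref{mixed} and has finite energy, then $f\in\cH$.
\item[(iii)] If $f$ satisfies \eqref{mixed} and $\Delta_{y'}f$ is moderate, then the derivatives $\partial_n$ and $\partial_N$ of $(\rho\partial_\rho+\frac12)f$ belong to $L^2(B_r^+)$ for all $r<1$. Here $\rho\partial_\rho=y_n\partial_n+y_N\partial_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The odd extension of $f$ is harmonic in $B_1\setminus E$. To see that it is harmonic in $B_1$, it suffices to test it against odd functions $\chi\in C_c^\infty(B_1)$. These satisfy $|\chi|\le C\rho$. Cutting $\chi$ off at distance $t$ from $E$ produces an error bounded by $Ct^{-1}\int_{\{\rho<t\}\cap\operatorname{supp}\chi}|f|$. This tends to $0$ by the Cauchy--Schwarz inequality.

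(ii) Since $E$ has zero capacity, $f$ is a variational solution of the mixed problem. Expanding in the eigenfunctions of the mixed problem on the half-sphere, we write $f$ as a sum of homogeneous variational solutions of distinct degrees, orthogonal in every $L^2(B_r^+)$. By difference quotients, Remark \ref{r:poly} applies to each of them. A non-zero $y'$-derivative of highest order is a homogeneous solution of the planar mixed problem with finite energy. It is therefore a multiple of $\rho^{j+1/2}\cos((j+\frac12)\vartheta)$ with $j\in\N$, where $y_n+iy_N=\rho e^{i\vartheta}$. Hence $f=\sum f_k$, with $f_k$ of degree $k/2$ and $k$ odd and positive. Orthogonality gives
\[
\|f_k\|_{L^2(B_1^+)}\le r^{-(k+N)/2}\|f\|_{L^2(B_r^+)},
\]
and we choose $r=1-1/(k+2)$.

(iii) Only a neighbourhood of a point of $E$ matters. Fix $y'$ and regard $f$ as a function on a small half-disc $D_t$ in the variables $(y_n,y_N)$. Write $f=f_1+f_2$, where $f_1$ is the variational solution of $(\partial_n^2+\partial_N^2)f_1=-\Delta_{y'}f$ that satisfies \eqref{mixed} and vanishes on the arc. The energy estimate and the $H^2$ estimate on dyadic annuli bound $\nabla f_1$ and $\rho\nabla^2f_1$ in $L^2(D_{t/2})$. The function $f_2$ is harmonic, lies in $L^2(D_t)$ and satisfies \eqref{mixed}, so
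\[
f_2=\sum_{j\ge-1}c_j\rho^{j+1/2}\cos\big((j+\tfrac12)\vartheta\big).
\]
The operator $\rho\partial_\rho+\frac12$ annihilates the term $j=-1$. Hence
\[
\|\nabla_{(y_n,y_N)}(\rho\partial_\rho+\tfrac12)f\|_{L^2(D_{t/2})}\le C_t\big(\|f\|_{L^2(D_t)}+\|\Delta_{y'}f\|_{L^2(D_t)}\big).
\]
It remains to square and integrate in $y'$.
\end{proof}

The next lemma recovers energy bounds from bounds that degenerate on $\Pi$.

\begin{lemma}\label{l:obs}
Let $\zeta=1-|y|^2$ and $m\ge1$. Every $\Sigma$-solution $v$ in $B_1$ satisfies
\[
\|\zeta^mv\|_{L^2(B_1)}+\|\zeta^{m+1}\nabla v\|_{L^2(B_1)}\le C_m\big\||y_N|^mv\big\|_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
The computation \eqref{caccid}, with the cut-off $\zeta^{m+1}$, gives $\|\zeta^{m+1}\nabla v\|_{L^2}\le C_m\|\zeta^mv\|_{L^2}$. Let $\eta\le1/4$, fix $\bar y$ with $|\bar y|<1$, and put $t=\eta(1-|\bar y|^2)$. On the vertical line through $\bar y$,
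\[
\int_0^t|v|^2\,dy_N\le C\int_t^{2t}|v|^2\,dy_N+Ct^2\int_0^{2t}|\partial_Nv|^2\,dy_N ,
\]
and likewise below $\Pi$. We have $t/(2\eta)\le\zeta\le t/\eta$ for $|y_N|\le2t$, and $\zeta\le|y_N|/\eta$ for $|y_N|\ge t$. Therefore
\[
\|\zeta^mv\|_{L^2}\le C_m\eta^{-m}\big\||y_N|^mv\big\|_{L^2}+C_m\eta\|\zeta^{m+1}\nabla v\|_{L^2}.
\]
For small $\eta$ the last term is absorbed.
\end{proof}

The harmonic potentials in the next proof are those of Papkovich--Neuber and Boussinesq, see \cite{Gur}. Continuation across a traction-free plane is also classical \cite{BP}. The main point is Step 3, which resolves the coupling of the shear modes along the edge.

\begin{proof}[Proof of Theorem \ref{t:model}]
We may assume $r=1$ and $\|v\|_1\le1$. Let $\cS$ be the class of functions $f$ on $B_1^+$, smooth up to $(\Pi_+\cup\Pi_-)\cap B_1$, such that $\partial_{y'}^\beta f$ and $\rho^j\nabla^{j+1}\partial_{y'}^\beta f$ are moderate for all $j\ge0$ and all $\beta$. Only finitely many $j$ and $\beta$ will be used. This class contains $\cH_0$, and its elements have finite energy. It is preserved by $\partial_{y'}$, by multiplication by polynomials, and by the operators $y_n\partial_j$ and $y_N\partial_j$.

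The components of $v$ belong to $\cS$. Indeed, difference quotients and Caccioppoli's inequality give the case $j=0$. The general case follows from the interior and boundary regularity estimates for the traction problem \cite[Chapter 4]{McL}, applied on the balls of radius $\frac14\min\{\rho(y),1-r\}$ centred at points $y\in B_r$.

\smallskip
\emph{Step 1: harmonic potentials.} Put $\kappa=1+\lambda(0)/\mu(0)$. By \eqref{h2}, $\kappa$ lies in a compact subset of $(0,\infty)$. With $p=\dive v$, the system reads $\Delta v=-\kappa\nabla p$, and it implies $\Delta p=0$. Hence the functions
\[
w_j=v_j+\tfrac\kappa2\,y_jp,\qquad T_j=\partial_jv_N+\partial_Nv_j+(\kappa-1)\delta_{jN}\,p+\kappa y_N\partial_jp
\]
are harmonic in $B_1^+$. They are moderate, and on $\Pi$ the vector $\mu(0)T$ is the traction $(\mathbb C_0\nabla v)e_N$. Direct computation gives
\begin{equation}\label{ident}
\kappa\,\partial_Np=\dive T,\qquad2\partial_Nw_N=T_N+p,\qquad\partial_Nw_i=T_i-\partial_iw_N+\tfrac\kappa2R_{iN}p\quad(i\le n).
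\end{equation}
We claim that
\begin{equation}\label{claim}
p,\ w_1,\dots,w_N\in\cH .
\end{equation}
For $\Sigma=\emptyset$ this is clear. Otherwise, by \eqref{ident} and three applications of Lemma \ref{l:prim}, it suffices to show that $T_1,\dots,T_N\in\cH$. For $\Sigma=\Pi$ this is Lemma \ref{l:scalar}(i).

Let $\Sigma=\tG$. Then $T=0$ on $\Pi_+$, and $v$ is smooth across $\Pi_-$. If $S$ denotes the reflection in $\Pi$, the field $Sv(Sy)$ is again a solution. We may thus treat separately the cases $Sv(Sy)=\pm v(y)$.

\smallskip
\emph{Step 2: the opening mode.} Suppose that $v_1,\dots,v_n$ are even in $y_N$ and $v_N$ is odd. Then $w_N$ and $T_1,\dots,T_n$ vanish on $\Pi_-$. By Lemma \ref{l:scalar}(i), $T_1,\dots,T_n$ are odd elements of $\cH_0$. The function $A=\kappa p-T_N$ satisfies $\partial_NA=\sum_{i\le n}\partial_iT_i$. By Lemma \ref{l:prim} it is an even element of $\cH_0$, and $A=\partial_N\tilde A$ for some odd $\tilde A\in\cH_0$.

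The harmonic function $Z=2\kappa w_N-\tilde A$ belongs to $\cS$ and vanishes on $\Pi_-$. By \eqref{ident}, $\partial_NZ=(\kappa+1)T_N$, so $Z$ satisfies \eqref{mixed}. Lemma \ref{l:scalar}(ii) gives $Z\in\cH$, and hence $T_N\in\cH$.

\smallskip
\emph{Step 3: the shear modes.} Suppose that $v_1,\dots,v_n$ are odd in $y_N$ and $v_N$ is even. Now $T_N$ vanishes on $\Pi_-$, so it is an odd element of $\cH_0$. For any harmonic function $\chi$, the field
\begin{equation}\label{bouss}
v^\chi_i=-\partial_i\chi-\kappa y_N\partial_i\partial_N\chi\quad(i\le n),\qquad v^\chi_N=(1+\kappa)\partial_N\chi-\kappa y_N\partial_N^2\chi
\end{equation}
solves the Lam\'e system. Its divergence is $2\partial_N^2\chi$, and its vector $T$ is $(0,\dots,0,2\kappa\partial_N^2\chi)$. By Lemma \ref{l:prim} there is an odd $\chi\in\cH_0$ with $2\kappa\partial_N^2\chi=T_N$. Subtracting $v^\chi$ from $v$ preserves the parity, the boundary conditions, membership in $\cS$, and the functions $T_1,\dots,T_n$. So we may assume $T_N=0$.

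Put
\[
\varphi=w_N,\qquad P=\partial_N\varphi=p/2,\qquad\psi_i=v_i+\kappa y_N\partial_i\varphi\quad(i\le n).
\]
The functions $\varphi$ and $\psi_i$ are harmonic and belong to $\cS$. From $v_N=\varphi-\kappa y_NP$ we obtain
\begin{equation}\label{shear}
T_i=\partial_N\psi_i-(\kappa-1)\partial_i\varphi,\qquad\sum_{i\le n}\partial_i\psi_i=(\kappa+1)P .
\end{equation}
By parity, $P$ and $\psi_i$ vanish on $\Pi_-$. On $\Pi_+$ we have $2\kappa\partial_NP=\sum_{i\le n}\partial_iT_i=0$. Thus $P$ satisfies \eqref{mixed}. So do the harmonic functions
\[
Z_i=\psi_i+(\kappa-1)R_{iN}\varphi=\psi_i+(\kappa-1)(y_iP-y_N\partial_i\varphi)\qquad(i\le n),
\]
because
\begin{equation}\label{dZ}
\partial_NZ_i=T_i+(\kappa-1)R_{iN}P .
\end{equation}

The function $Z_n$ lies in $\cS$, so $Z_n\in\cH$ by Lemma \ref{l:scalar}(ii). The functions $P$ and $Z_i$, $i<n$, are in general of size $\rho^{-1/2}$ and have infinite energy. We cancel their singularities with derivatives of $Z_n$. By \eqref{shear} and the identity $-\partial_n^2\varphi=\partial_NP+\Delta_{y'}\varphi$,
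\begin{equation}\label{key}
Q:=\partial_nZ_n-\frac{3\kappa+1}2P=(\kappa-1)\Big(\rho\partial_\rho+\frac12\Big)P-\sum_{i<n}\partial_i\psi_i+(\kappa-1)y_N\Delta_{y'}\varphi .
\end{equation}
By its definition, $Q$ is harmonic and moderate and satisfies \eqref{mixed}. The right side of \eqref{key} shows that $Q$ has finite energy. Indeed, the last two terms are in $\cS$. For the first, the $y'$-derivatives are controlled because $\varphi\in\cS$, and the other two derivatives by Lemma \ref{l:scalar}(iii). Hence $Q\in\cH$. Since $3\kappa+1\ne0$, it follows that $P\in\cH$.

For $i<n$, with $c_\kappa=2(\kappa-1)/(3\kappa+1)$, we have
\[
Z_i-c_\kappa R_{in}Z_n=\psi_i-(\kappa-1)y_N\partial_i\varphi-c_\kappa y_iQ+c_\kappa y_n\partial_iZ_n .
\]
The left side is harmonic and moderate and satisfies \eqref{mixed}. The right side has finite energy. Hence $Z_i\in\cH$. Now \eqref{dZ} gives $T_i\in\cH$ for all $i\le n$, and \eqref{claim} is proved.

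\smallskip
\emph{Step 4: conclusion.} We have $v=w-\frac\kappa2p\,y$. By \eqref{claim} and its analogue in $B_1^-$,
\[
v=\sum_{k\ge-m}v_k\quad\text{in }B_1\setminus\Pi,\qquad\big\||y_N|^mv_k\big\|_{L^2(B_1)}\le C(1+|k|)^m,
\]
where $v_k$ is homogeneous of degree $k/2$ and, for even $k$, is a polynomial on each side of $\Pi$.

Assume that $v_j$ is an entire $\Sigma$-solution for all $j<k$. As $t\to0^+$, the $\Sigma$-solutions $t^{-k/2}(v-\sum_{j<k}v_j)(t\,\cdot)$ converge to $v_k$ in $L^2(B_1,|y_N|^{2m}dy)$. By Lemma \ref{l:obs} they converge in $H^1(B_{1/2}\setminus\Sigma)$. So $v_k$ is a $\Sigma$-solution in $B_{1/2}$, and it is entire by homogeneity. By induction this holds for all $k$, and Remark \ref{r:poly} shows that $v_k=0$ for $k<0$. Finally we apply Lemma \ref{l:obs} to $v_k$ and restrict the left side to the ball of radius $1-1/(k+2)$. By homogeneity this gives \eqref{cauchy}.
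\end{proof}

\begin{proposition}\label{p:Vk}
Every space $\cV_k$ is finite dimensional and non-trivial. For even $k$ its elements are polynomials. For odd $k$, a field $\Phi\in\cV_k$ is determined by its jump across $\tG$, and this jump is $\sqrt{y_n}$ times a homogeneous vector polynomial in $(y',y_n)$ of degree $(k-1)/2$.
\end{proposition}

\begin{proof}
For even $k$, the two polynomials given by Theorem \ref{t:model} coincide, because $\Phi$ is analytic across $\Pi_-$. For odd $k$, the form of the jump follows from Remark \ref{r:poly}. If the jump vanishes, then $\Phi$ solves the system in $\R^N$. It is then smooth and homogeneous of non-integer degree, hence zero. A non-zero element of $\cV_k$ is given by \eqref{bouss} with $\chi=\operatorname{Im}(y_n+iy_N)^{1+k/2}$, the argument being taken in $(0,2\pi)$.
\end{proof}

The Cauchy estimates lose nothing in the radius. This has the following consequence.

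\begin{proposition}\label{p:liouville}
Let $v$ be an entire $\Sigma$-solution. Suppose that, for some $\xi\in\Pi\setminus\{0\}$, $\theta>0$ and $C_0>0$,
\[
\|v\|_{L^2(B_1(y))}\le C_0\,e^{-\xi\cdot y-\theta|y_N|}\qquad\text{for all }y\in\R^N .
\]
Then $v\equiv0$.
\end{proposition}

\begin{proof}
The unit vectors $\omega$ with $\xi\cdot\omega+\theta|\omega_N|>|\xi|$ form an open set. This set meets both open half-spaces, since it contains the directions of $\xi\pm\theta e_N$. As $v$ is analytic in each half-space, it suffices to show that $v$ vanishes on the ray through each such $\omega$. In this proof the constants may depend on $v$ and $\omega$.

By Caccioppoli's inequality, $\|v\|_r\le Cre^{|\xi|r}$ for $r\ge1$. Interior estimates on a ball of radius $|\omega_N|/(k+2)$, together with \eqref{cauchy}, give
\[
|v_k(\omega)|\le C(1+k)^{m'}r^{1-k/2}e^{|\xi|r}\qquad(r\ge1)
\]
for some $m'$. Therefore $f(z)=\sum_kv_k(\omega)z^{k/2}$ is holomorphic in $\{\operatorname{Im}z>0\}$ and continuous up to the real axis. Choosing $r=|z|+1$, we get $|f(z)|\le C(1+|z|)^{j}e^{|\xi||z|}$ for some integer $j$. For $t>0$ we have $f(t)=v(t\omega)$. By the hypothesis and interior estimates, $f(t)=O(e^{-(|\xi|+c)t})$ as $t\to+\infty$.

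The function $g(z)=(z+i)^{-j}e^{(1+i)|\xi|z}f(z)$ has exponential type. It is bounded on the real axis and on the positive imaginary axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded in the upper half-plane. A bounded holomorphic function $g\not\equiv0$ in the half-plane satisfies $\int_\R(1+t^2)^{-1}\log|g(t)|\,dt>-\infty$, see \cite{Koo}. Since $|g(t)|\le Ce^{-ct}$ for $t>0$, every component of $g$ vanishes identically.
\end{proof}

\section{A Carleman estimate with quadratic weights}\label{s:carleman}

The estimates in this section are interior ones. They follow H\"ormander's commutator method \cite[Chapter VIII]{Hor} and the reduction of the Lam\'e system in \cite{LNUW}. We give proofs because the dependence on the weight matters. Let
\[
\psi(z)=\xi\cdot z+\tfrac12Mz\cdot z,\qquad\ell=|\xi|>0,\qquad\omega=\xi/\ell,
\]
with $M$ symmetric. We assume that, for some $h\ge1$ and a small $c_0>0$,
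\begin{equation}\label{pc}
M\omega\cdot\omega+M\omega'\cdot\omega'\ge h\quad\text{for all unit vectors }\omega'\perp\omega,\qquad|M|^2\le c_0h\ell .
\end{equation}
This implies $1\le h\le2|M|\le4c_0\ell$. In this section $\|\cdot\|$ is the norm of $L^2(B_1)$.

\begin{lemma}\label{l:carl}
Assume \eqref{pc} with $c_0=c_0(N)$ small. If $w\in H^1$ and $f,g\in L^2$ are supported in $\overline{B_{3/4}}$, and $\Delta w=\dive f+g$, then
\[
\sqrt h\,\big(\|e^\psi w\|+\ell^{-1}\|e^\psi\nabla w\|\big)\le C\big(\|e^\psi f\|+\ell^{-1}\|e^\psi g\|\big).
\]
\end{lemma}

\begin{proof}
First let $f=0$, and allow $w\in H^2$ to have any compact support in $B_1$. Put $v=e^\psi w$. Then $e^\psi\Delta w=Sv+Av$, where $S=\Delta+|\nabla\psi|^2$ and $A=-2\nabla\psi\cdot\nabla-\tr M$. Integration by parts gives
\[
\langle Sv,Av\rangle=2\int\big(M\nabla v\cdot\nabla v+(M\nabla\psi\cdot\nabla\psi)v^2\big).
\]
Let $b=M\omega\cdot\omega$. By \eqref{pc}, and since $|\nabla\psi-\xi|\le|M|$ in $B_1$,
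\[
M\nabla v\cdot\nabla v\ge(h-b)|\nabla v|^2-C|M||\partial_\omega v||\nabla v|,\qquad M\nabla\psi\cdot\nabla\psi\ge b\ell^2-C|M|^2\ell .
\]
Write $X=\ell\|v\|$ and $Y=\|Sv\|+\|Av\|$. The definitions of $S$ and $A$ give
\[
\big|\,\|\nabla v\|^2-X^2\big|\le\frac C\ell\big(|M|X^2+XY\big),\qquad\|\nabla v\|\le C\Big(X+\frac Y\ell\Big),\qquad\|\partial_\omega v\|\le\frac C\ell\big(Y+|M|X\big).
\]
Hence
\[
\langle Sv,Av\rangle\ge\Big(2h-\frac{C|M|^2}\ell\Big)X^2-\frac C\ell Y^2 .
\]
For small $c_0$ we obtain $hX^2+Y^2\le C\|e^\psi\Delta w\|^2$, which implies the assertion in this case.

In general, let $w_1\in H_0^1(B_1)$ solve $\Delta w_1-16\ell^2w_1=\dive f$. Testing with $e^{2\psi}w_1$ and using $|\nabla\psi|\le2\ell$, we get
\[
\ell\|e^\psi w_1\|+\|e^\psi\nabla w_1\|\le C\|e^\psi f\| .
\]
Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $\overline{B_{3/4}}$. Then $\|e^\psi\Delta(w-\chi w_1)\|\le\|e^\psi g\|+C\ell\|e^\psi f\|$. We conclude by applying the first case to $w-\chi w_1$ and recalling that $\sqrt h\le\ell$.
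\end{proof}

\begin{proposition}\label{p:local}
There are $c_0,C>0$ with the following property. Let $\psi$ satisfy \eqref{pc} with $h\ge2$. Let $u\in H^1(B_1;\R^N)$ solve $-\dive\sigma(u)=Vu$ in $B_1$, where the moduli obey the first two conditions in \eqref{h2} and
\begin{equation}\label{small}
\|\nabla\mu\|_{L^\infty(B_1)}+\|V\|_{L^q(B_1)}\le c_0h/\ell .
\end{equation}
Then
\[
\big\|e^{\psi-h|z|^2/8}u\big\|_{L^2(B_{1/2})}\le Ce^{-h/32}\big(\|e^\psi u\|+\|e^\psi\nabla u\|\big).
\]
\end{proposition}

\begin{proof}
Put $\pi=\frac{\lambda+2\mu}\mu\dive u$ and $a=\frac{\lambda+\mu}{\lambda+2\mu}\in(0,1)$. Dividing the system by $\mu$, and then taking the divergence, gives
\[
\Delta u=f-\nabla(a\pi),\qquad\Delta\pi=\dive f,\qquad|f|\le C\big(|\nabla\mu||\nabla u|+|V||u|\big).
\]
Since $q>N$, we have $\|Vg\|\le C\|V\|_{L^q}\|g\|_{H^1}$ for all $g\in H^1(B_1)$. In particular $f\in L^2$ and $\pi\in H^1_{\rm loc}$.

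The weight $\tilde\psi=\psi-h|z|^2/8$ satisfies \eqref{pc} with $h/2$ and $8c_0$ in place of $h$ and $c_0$. Take $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and set
\[
X=\|e^{\tilde\psi}\chi u\|+\ell^{-1}\|e^{\tilde\psi}\nabla(\chi u)\|,\qquad Y=e^{-h/32}\big(\|e^\psi u\|+\|e^\psi\nabla u\|\big).
\]
On the support of $\nabla\chi$ we have $\tilde\psi\le\psi-h/32$. With \eqref{small} this yields
\[
\|e^{\tilde\psi}\chi f\|\le C(c_0hX+Y),\qquad\|e^{\tilde\psi}f\cdot\nabla\chi\|\le C\ell Y .
\]
We apply Lemma \ref{l:carl} to the equations
\begin{align*}
\Delta(\chi\pi)&=\dive(\chi f+2\pi\nabla\chi)-f\cdot\nabla\chi-\pi\Delta\chi,\\
\Delta(\chi u)&=-\nabla(a\chi\pi)+\chi f+a\pi\nabla\chi+2(\nabla u)\nabla\chi+u\Delta\chi .
\end{align*}
The result is
\[
\sqrt h\,\|e^{\tilde\psi}\chi\pi\|\le C(c_0hX+Y),\qquad\sqrt h\,X\le C\big(\|e^{\tilde\psi}\chi\pi\|+c_0X+Y\big).
\]
For small $c_0$ these two inequalities give $X\le CY$.
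\end{proof}

\begin{corollary}\label{c:weak}
A weak solution of \eqref{op} that vanishes on a non-empty open set vanishes in $B_R$.
\end{corollary}

\begin{proof}
Otherwise, by connectedness, $u$ vanishes on a ball whose closure lies in $B_R\setminus\Gamma$ and whose boundary contains a point $x_0\in\operatorname{supp}u$. The radius $t$ of this ball can be taken arbitrarily small, with $x_0$ fixed. Let $\omega$ be the inner normal at $x_0$ and let $\eta=c_0/9$. The field $u(x_0+\eta tz)$ vanishes on $\{2\omega\cdot z>\eta|z|^2\}$. This set contains $\{\psi>0\}\cap B_1$ for
\[
\psi(z)=\tau\big(\omega\cdot z-\eta|z|^2+\tfrac52\eta(\omega\cdot z)^2\big).
\]
This weight satisfies \eqref{pc} with $\ell=\tau$ and $h=\eta\tau$, and \eqref{small} holds for the rescaled equation if $t$ is small. Letting $\tau\to\infty$ in Proposition \ref{p:local}, we find that $u=0$ near $x_0$, a contradiction.
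\end{proof}

\section{A lower bound for the local mass}\label{s:lower}

Throughout this section $\delta\in(0,1)$ is fixed, and the constants may also depend on $\delta$. We prove that $\|U\|_{L^2(B_r)}$ is bounded below by $\exp(-Cr^{-\delta})$, with $C$ depending on the solution. For harmonic functions with Dirichlet conditions on nearly flat boundaries, a bound of this strength follows from monotonicity formulas, see \cite{LMNN}. Here we obtain it from a maximum principle.

Let $\theta=c_N\delta^2$, where the small dimensional constant $c_N\le1/10$ is chosen below. For $\tau>0$ and $y\ne0$ define
\begin{gather*}
\Lambda=\tau|y|^{-\delta},\qquad\Theta=\frac{|y_N|}{|y|},\qquad\phi=\Lambda+\theta\,\Psi(\Lambda,\Theta),\\
\Psi(\Lambda,\Theta)=1+2\Lambda\Theta+\Lambda\Theta^{1+\alpha}-(1+\Lambda\Theta)^{1-\alpha}.
\end{gather*}
The term $2\Lambda\Theta$ gives $\phi$ a corner along $\Pi$, which will bring Proposition \ref{p:liouville} into play. The last two terms supply convexity near $\Pi$. Elementary computations give
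\begin{equation}\label{Psi}
\begin{gathered}
\Lambda\Theta\le\Psi\le3\Lambda\Theta,\qquad0\le\Psi_\Lambda\le3,\qquad\Lambda\le\Psi_\Theta\le4\Lambda,\qquad\Lambda|\Psi_{\Lambda\Lambda}|+|\Psi_{\Lambda\Theta}|\le6,\\
\Psi_{\Theta\Theta}=\alpha(1+\alpha)\Lambda\Theta^{\alpha-1}+\alpha(1-\alpha)\Lambda^2(1+\Lambda\Theta)^{-1-\alpha}.
\end{gathered}
\end{equation}
The local wavelength is $\varrho(y)=|y|/\Lambda(y)$. Since $|\nabla\phi|\le C/\varrho$, both $e^\phi$ and $\varrho$ vary by bounded factors on $B_{4\varrho(y)}(y)$ when $\Lambda(y)\ge8$. We consider the continuous function
\[
\cM(y)=e^{\phi(y)}\varrho(y)^{-N/2}\|U\|_{L^2(B_{\varrho(y)}(y))},
\]
and we call $y_0\neq0$ a \emph{peak} if $\cM(y_0)>0$ and $\cM\le\cM(y_0)$ on $B_{|y_0|/4}(y_0)$.

\begin{proposition}\label{p:peak}
There exist $r_\delta\in(0,r_0/4)$ and $\Lambda_\delta\ge8$, depending only on $\delta$ and the data, such that there is no peak $y_0$ with $|y_0|\le r_\delta$ and $\Lambda(y_0)\ge\Lambda_\delta$.
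\end{proposition}

\begin{proof}
Let $y_0$ be such a peak. We dilate the variables $x$ and $y$ so that $|y_0|=1$, keeping the same notation, and we normalize $\cM(y_0)=1$. The function $\cM$ keeps its form, with $\Lambda=\Lambda_0|y|^{-\delta}$ and $\Lambda_0\ge\Lambda_\delta$. On $B_3$ we now have
\begin{equation}\label{flat}
\|DG-\Id\|_{C^{0,\alpha}}+\|\nabla\mu\|_{L^\infty}+\|\mathbb A-\mathbb C_0\|_{L^\infty}+\big\||x|V\big\|_{L^q}+\big\||y|W\big\|_{L^q}\le\epsilon_0:=Cr_\delta^\alpha .
\end{equation}
Let $d=\dist(y_0,\Pi)$ and $s=\Lambda_0d$.

\smallskip
\emph{Step 1: if $r_\delta$ is small, then $s\le s_0$ for some constant $s_0$.} Suppose $s\ge1$ and put $a=d^\alpha+s^{-\alpha}\le2$. On $B_{d/2}(y_0)$ the function $\Lambda\Theta$ is comparable to $s$, and its derivatives of order $j$ are $O(sd^{-j})$. Differentiating the terms of $\phi$ one by one, we get
\begin{equation}\label{derphi}
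|\nabla\phi|\le C\Lambda_0,\qquad|\nabla^2\phi|\le C\Lambda_0a/d,\qquad|\nabla^3\phi|\le C\Lambda_0a/d^2\qquad\text{on }B_{d/2}(y_0).
\end{equation}

We return to the original coordinates. Let $x_0=F(y_0)$, $J=DG(x_0)$ and $t=\eta d$, with $\eta\le1/20$ to be chosen. Then $G(B_t(x_0))\subset B_{2t}(y_0)$, so $B_t(x_0)$ does not meet the crack. Define $\psi(z)=\xi\cdot z+\frac12Mz\cdot z$ by
\[
\xi=tJ^T\nabla\phi(y_0),\qquad M=t^2J^T\nabla^2\phi(y_0)J .
\]
By \eqref{flat} and \eqref{derphi}, $|M|\le C\eta^2sa$, and for $|z|\le1$
\begin{equation}\label{taylor}
\big|\phi(G(x_0+tz))-\phi(y_0)-\psi(z)\big|\le C\Lambda_0\epsilon_0t^{1+\alpha}+C\Lambda_0ad^{-2}t^3\le C(\epsilon_0+\eta^3)sa .
\end{equation}

We now verify \eqref{pc}. At $y_0$ we have $\nabla\Theta\perp y_0$ and $|\nabla\Theta|^2=1-d^2$. By \eqref{Psi},
\begin{align*}
\nabla\phi&=-\delta\Lambda_0(1+\theta\Psi_\Lambda)\,y_0+\theta\Psi_\Theta\nabla\Theta,\\
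\nabla^2\phi&=\delta\Lambda_0\big((2+\delta)\,y_0\otimes y_0-\Id\big)+\theta\Psi_{\Theta\Theta}\nabla\Theta\otimes\nabla\Theta+O(\theta\Lambda_0),
\end{align*}
where the constant in the remainder depends only on $N$. Thus $\ell=|\xi|$ is comparable to $\eta s$, and $\omega=\xi/\ell$ satisfies $|\omega+y_0|\le C_N(\theta/\delta+\epsilon_0)$. For every unit vector $\omega'\perp\omega$ it follows that
\[
t^{-2}\big(M\omega\cdot\omega+M\omega'\cdot\omega'\big)\ge\big(\delta^2-C_N(\theta+\epsilon_0)\big)\Lambda_0+\theta\Psi_{\Theta\Theta}(\nabla\Theta\cdot J\omega)^2 .
\]
We fix $c_N$ so that the first term on the right is at least $\delta^2\Lambda_0/2$ whenever $\epsilon_0\le\theta$. If $d>1/2$, this term is at least $c\Lambda_0a/d$. If $d\le1/2$ and $\epsilon_0$ is small, then
\[
\nabla\Theta\cdot J\omega=\frac{\nabla\Theta\cdot JJ^T\nabla\phi}{|J^T\nabla\phi|}\ge\frac{(\frac34\theta-C\epsilon_0)\Lambda_0}{C\Lambda_0}\ge c,
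\]
while $\Psi_{\Theta\Theta}\ge c\Lambda_0a/d$ by \eqref{Psi}. In both cases the first condition in \eqref{pc} holds with
\[
h=c_1\eta^2sa\ge c_1\eta^2s^{1-\alpha},
\]
where $c_1>0$ does not depend on $\eta$. Moreover $|M|^2\le C\eta h\ell$.

The field $\tilde u(z)=e^{\phi(y_0)}u(x_0+tz)$ solves a Lam\'e system in $B_1$. For this system the left side of \eqref{small} is at most $C\epsilon_0t\le C\epsilon_0\eta a\le C\epsilon_0h/\ell$. We choose first $\eta$ and then $r_\delta$ so small that \eqref{pc} and \eqref{small} hold and the right side of \eqref{taylor} is at most $h/64$. For large $s$ we also have $h\ge2$, so Proposition \ref{p:local} applies.

Cover $B_{2t}(y_0)$ by balls of radius comparable to $1/\Lambda_0$, and use $\cM\le1$ and Lemma \ref{l:cacc} on each of them. Together with \eqref{taylor}, this gives, for large $s$,
\[
\|e^\psi\tilde u\|_{L^2(B_1)}+\|e^\psi\nabla\tilde u\|_{L^2(B_1)}\le Cse^{h/64}.
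\]
On the other hand, $\cM(y_0)=1$ implies that the $L^2$ norm of $\tilde u$ on $\{|z|\le2/(\eta s)\}$ is at least $s^{-N/2}$. On this set $|\psi|+h|z|^2\le C$. Proposition \ref{p:local} therefore gives
\[
s^{-N/2}\le Cse^{-h/64}\le Cs\exp(-cs^{1-\alpha}),
\]
which bounds $s$.

\smallskip
\emph{Step 2: blow-up at the scale of the wavelength.} Suppose that the proposition is false. Then there is a sequence of problems with the same data, of solutions $U_j$ and of peaks $y_j$, normalized as above, for which $\epsilon_0\to0$ and $\Lambda_j:=\Lambda_0\to\infty$. By Step 1, $\Lambda_j\dist(y_j,\Pi)\le s_0$. We pass to subsequences without further mention.

If $\Lambda_j\dist(y_j,E)$ is bounded, let $\hat y_j$ be the projection of $y_j$ on $E$. If it tends to infinity, let $\hat y_j$ be the projection on $\Pi$. In both cases $\Lambda_j|y_j-\hat y_j|$ is bounded, and $\hat y_j\to\hat y\in\Pi$ with $|\hat y|=1$. Put
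\[
v_j(z)=e^{\phi(y_j)}U_j(\hat y_j+z/\Lambda_j).
\]
There is a set $\Sigma\in\{\emptyset,\Pi,\tG\}$ such that, on each fixed ball, the rescaled crack equals $\Sigma$ for large $j$. The differences $\phi(y_j)-\phi(\hat y_j)$ are bounded. Since $\Psi\ge\Lambda\Theta$ and $\Psi=0$ on $\Pi$,
\[
\phi(\hat y_j+z/\Lambda_j)-\phi(\hat y_j)\ge-\delta\,\hat y\cdot z+\theta|z_N|-o(1)
\]
locally uniformly in $z$. The peak condition thus gives
\[
\limsup_{j\to\infty}\|v_j\|_{L^2(B_1(z))}\le C_0\,e^{\delta\hat y\cdot z-\theta|z_N|}
\]
with $C_0$ independent of $z$.

By Lemma \ref{l:cacc} and Rellich's theorem on each side of $\Pi$, the fields $v_j$ converge to some $v$, strongly in $L^2(B_r)$ and weakly in $H^1(B_r\setminus\Sigma)$ for every $r$. By \eqref{flat}, $v$ is an entire $\Sigma$-solution for the limits of the moduli $\lambda_j(0),\mu_j(0)$. It is not zero, because $\cM(y_j)=1$ means that $v_j$ has $L^2$ norm $1$ on a unit ball whose centre stays bounded. This contradicts Proposition \ref{p:liouville} with $\xi=-\delta\hat y$.
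\end{proof}

\begin{proposition}\label{p:lower}
Let $u$ be a weak solution of \eqref{op} with $\|u\|_{L^2(B_R)}=1$, and define $\cN$ by \eqref{defN} with $r_*=r_\delta/4$. Then $\cN<\infty$ and
\[
\|U\|_{L^2(B_r)}\ge\exp\big(-C\cN r^{-\delta}\big)\qquad\text{for all }0<r\le r_0 .
\]
\end{proposition}

\begin{proof}
By Corollary \ref{c:weak}, $\cN$ is finite. Since $\|U\|_{L^2(B_{r_\delta/2})}\ge\|u\|_{L^2(B_{r_*})}\ge e^{-\cN}$, we may assume $r<r_\delta/2$.

Take $\tau=Kr_\delta^\delta$ with $K\ge\Lambda_\delta$, and let $\cM_*$ be the maximum of $\cM$ on $\{r/2\le|y|\le r_\delta\}$. By Proposition \ref{p:peak}, it is attained at a point where $|y|\le2r/3$ or $|y|\ge4r_\delta/5$. As $\Lambda\le\phi\le(1+3\theta)\Lambda$,
\[
\cM_*\le\exp(CKr^{-\delta})\|U\|_{L^2(B_r)}+CK^{N/2}\exp\big((1+3\theta)(5/4)^\delta K\big).
\]
On $B_{r_\delta/2}$ we have $\phi\ge2^\delta K$. Covering by balls of radius $\varrho$, we get
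\[
\|U\|_{L^2(B_{r_\delta/2}\setminus B_r)}\le C\exp(-2^\delta K)\,\cM_* .
\]
Since $\theta\le\delta/10$, we have $(1+3\theta)(5/4)^\delta<2^\delta$. Consequently
\[
e^{-\cN}\le\exp(CKr^{-\delta})\|U\|_{L^2(B_r)}+Ce^{-cK}.
\]
It remains to take for $K$ a large constant multiple of $\cN$.
\end{proof}

\section{Approximating problems and the doubling inequality}\label{s:approx}

For $r\le r_0$, let $v^r$ be the $\tG$-solution in $B_r$ that has the same trace as $U$ on $\partial B_r$. It exists by \eqref{korn} and the Lax--Milgram theorem. Testing both equations with $U-v^r$, and using \eqref{AW}--\eqref{pot} and Poincar\'e's inequality, we obtain
\begin{equation}\label{approx}
\|U-v^r\|_r\le Cr^\alpha\|U\|_r .
\end{equation}
If $r/2\le r'\le r$, we can apply Theorem \ref{t:model} to $v^{r'}-v^r$ in $B_{r'}$. With \eqref{approx} this gives
\begin{equation}\label{incr}
\|v_k^{r'}-v_k^r\|_{r'}\le C(1+k)^mr^\alpha\|U\|_r\qquad\text{for all }k\in\N .
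\end{equation}

The next estimate uses the gaps between the exponents $k/2$, a device familiar from \cite{AN,KT}. What matters is that its range of validity shrinks only polynomially with the exponent.

\begin{proposition}\label{p:gap}
There exist $b\ge1$, $c_2\in(0,r_0/2)$ and $C_2\geq1$, depending only on the data, such that the following holds. Let $K\ge2$ be an integer, $\gamma=\frac K2+\frac14$ and $a(r)=r^{-\gamma}\|U\|_r$. Then
\[
a(r)\le C_2K^b\big(a(s)+a(\bar r)\big)\qquad\text{whenever }0<s\le r\le\bar r:=c_2K^{-b}.
\]
\end{proposition}

\begin{proof}
Let $t=1-1/K$ and $s_j=t^j\bar r$, and let $J$ be the first index with $s_J\le s$. Put $a_j=a(s_j)$ and $A=\max_{0\le j\le J}a_j$. Since $t^{-\gamma}\le C$, we have $a_J\le Ca(s)$ and $a(r)\le CA$. It is therefore enough to bound $A$.

Write $v^{(j)}=v^{s_j}$ and $w^{(i)}=v^{(i+1)}-v^{(i)}$. By \eqref{cauchy}, \eqref{approx}, \eqref{incr} and homogeneity,
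\begin{equation}\label{modes}
\begin{aligned}
s_j^{-\gamma}\|v_k^{(i)}\|_{s_j}&\le C(1+k)^m\,t^{(j-i)(k/2-\gamma)}a_i,\\
s_j^{-\gamma}\|w_k^{(i)}\|_{s_j}&\le C(1+k)^m\,t^{(j-i-1)(k/2-\gamma)}\,\bar r^\alpha a_i .
\end{aligned}
\end{equation}
Let $1\le j\le J$. In $B_{s_j}$ we express the low modes of $v^{(j-1)}$ through the inner scales and the high modes through the outer scales:
\[
U=\big(U-v^{(j-1)}\big)+\sum_{k\le K}\Big(v_k^{(J)}-\sum_{i=j-1}^{J-1}w_k^{(i)}\Big)+\sum_{k>K}\Big(v_k^{(0)}+\sum_{i=0}^{j-2}w_k^{(i)}\Big).
\]
For each term in these sums, the power of $t$ in \eqref{modes} is $t^{l|k/2-\gamma|}$, where $l\ge0$ if $k\le K$ and $l\ge1$ if $k>K$. Since $|k/2-\gamma|\ge1/4$ and $1-t^{1/4}\ge1/(4K)$,
\[
\sum_{k\le K}\sum_{l\ge0}(1+k)^mt^{l|k/2-\gamma|}+\sum_{k>K}\sum_{l\ge1}(1+k)^mt^{l|k/2-\gamma|}\le CK^{m+2}.
\]
Using \eqref{approx} for $U-v^{(j-1)}$, we arrive at
\[
A\le CK^{m+2}\big(a_0+a_J+\bar r^\alpha A\big).
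\]
With $b=(m+2)/\alpha$ and $c_2$ small, the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:doub}]
Define $\delta$ by $b\delta=\varepsilon/(1+\varepsilon)$, let $r_*$ be as in Proposition \ref{p:lower}, and normalize $\|u\|_{L^2(B_R)}=1$. Let $K$ be the least integer not smaller than $C_3\cN^{1+\varepsilon}$, where $C_3$ is large. Then
\[
\cN K^{b\delta}\le C_3^{-1/(1+\varepsilon)}K .
\]
We use the notation of Proposition \ref{p:gap}. Lemma \ref{l:cacc} and Proposition \ref{p:lower} give
\[
\|U\|_{\bar r}\le C\bar r^{-N/2},\qquad\|U\|_{\bar r/4}\ge\bar r^{-N/2}\exp\big(-C\cN K^{b\delta}\big).
\]
As $4^\gamma\ge2^K$, we can fix $C_3$, depending only on $\varepsilon$ and the data, so that
\[
2C_2K^b\,a(\bar r)\le a(\bar r/4).
\]
Proposition \ref{p:gap} with $r=\bar r/4$ now shows that $a(\bar r)\le a(s)$ for every $s\le\bar r/4$. A second application gives $a(16s)\le2C_2K^ba(s)$ for $16s\le\bar r$, and hence
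\[
\|U\|_{16s}\le e^{CK}\|U\|_s .
\]
For $r\le\bar r/4$ we take $s=r/4$ and use Lemma \ref{l:cacc}:
\[
\|u\|_{L^2(B_{2r})}\le(4r)^{N/2}\|U\|_{4r}\le e^{CK}\|U\|_{L^2(B_{r/2})}\le e^{CK}\|u\|_{L^2(B_r)} .
\]
For $r\ge\bar r/4$, Proposition \ref{p:lower} gives directly $\|u\|_{L^2(B_r)}\ge\|U\|_{L^2(B_{\bar r/8})}\ge e^{-CK}$. Since $K\le C\cN^{1+\varepsilon}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ucp}]
If $u\not\equiv0$, iterating Theorem \ref{t:doub} bounds $\int_{B_r}|u|^2\,dx$ from below by a positive multiple of a fixed power of $r$. This is incompatible with vanishing of infinite order.
\end{proof}

\section{The blow-up analysis}\label{s:blowup}

Once the order of vanishing is known to be finite, the profile is found by comparison with the model problem on dyadic scales. This is in the tradition of Bers \cite{Ber}; see \cite{KL} for conical boundary points. In this section the constants may depend on $u$.

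\begin{lemma}\label{l:exp}
Suppose that $\|U\|_r=O(r^\beta)$ as $r\to0^+$ and that $\gamma:=\beta+\alpha\notin\frac12\mathbb Z$. Then there exist $\Phi_k\in\cV_k$ such that
\[
\Big\|U-\sum_{0\le k<2\gamma}\Phi_k\Big\|_r=O(r^\gamma)\qquad\text{as }r\to0^+ .
\]
\end{lemma}

\begin{proof}
Let $s_j=2^{-j}r_0$, $v^{(j)}=v^{s_j}$ and $w^{(i)}=v^{(i+1)}-v^{(i)}$. By \eqref{incr},
\[
\|w_k^{(i)}\|_{s_j}\le C(1+k)^m\,2^{(i+1-j)(k/2-\gamma)}s_j^\gamma .
\]
For $k<2\gamma$ we sum over $i\ge j-1$. This shows that $v_k^{(j)}$ converges to some $\Phi_k\in\cV_k$, and that $\|v_k^{(j-1)}-\Phi_k\|_{s_j}\le Cs_j^\gamma$. For $k>2\gamma$ we sum over $i\le j-2$ and over $k$, and we use \eqref{cauchy} for $v^{(0)}$. This gives $\sum_{k>2\gamma}\|v_k^{(j-1)}\|_{s_j}\le Cs_j^\gamma$. Finally, $\|U-v^{(j-1)}\|_{s_j}\le Cs_j^\gamma$ by \eqref{approx}.
\end{proof}

In the straightened coordinates we obtain the profile together with a rate of convergence.

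\begin{theorem}\label{t:precise}
If $u\not\equiv0$ is a weak solution of \eqref{op} and $U=u\circ F$, then there exist $k_0\in\N$ and $\Phi\in\cV_{k_0}\setminus\{0\}$ such that
\[
\big\|r^{-k_0/2}U(r\,\cdot)-\Phi\big\|_{H^1(B_1\setminus\tG)}=O(r^\alpha)\qquad\text{as }r\to0^+ .
\]
\end{theorem}

\begin{proof}
Let $\beta_0$ be the supremum of the numbers $\beta$ for which $\|U\|_r=O(r^\beta)$. Clearly $\beta_0\ge-N/2$, and $\beta_0<\infty$ by Theorem \ref{t:ucp}. Apply Lemma \ref{l:exp} with some $\beta$ such that $\beta<\beta_0<\beta+\alpha\notin\frac12\mathbb Z$. By the definition of $\beta_0$, the fields $\Phi_k$ are not all zero. If $\Phi=\Phi_{k_0}$ is the first non-zero one, then $\|U-\Phi\|_r=o(r^{k_0/2})$.

We apply the lemma again, with $\beta=k_0/2$. Since $\alpha<1/2$, the new expansion involves only indices $k\le k_0$. It must therefore reduce to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
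Let $U_r=r^{-k_0/2}U(r\,\cdot)$ and $G_r=r^{-1}G(r\,\cdot)$, so that $r^{-k_0/2}u(r\,\cdot)=U_r\circ G_r$. By Theorem \ref{t:precise}, $U_r\to\Phi$ in $H^1(B_2\setminus\tG)$. The maps $G_r$ preserve volume and converge to the identity in $C^1(\overline{B_1})$. Hence $f\circ G_r\to f$ in $L^2(B_1)$ for every $f\in L^2(B_2)$, and both convergences follow.

In particular $\int_{B_{2r}}|u|^2\big/\int_{B_r}|u|^2\to2^{N+k_0}$. The bound on $k_0$ is then a consequence of Theorem \ref{t:doub}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) Suppose $u\not\equiv0$. By Theorem \ref{t:precise} and the continuity of traces, $\Phi$ vanishes on one face of $\tG$. Its traction vanishes there too. Near a point of $\Pi_+$, the extension of $\Phi$ by zero across that face solves the Lam\'e system with constant moduli, so it is analytic and hence zero. Since $\Phi$ is analytic in the connected set $\R^N\setminus\tG$, we get $\Phi\equiv0$, a contradiction.

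(ii) When $V=0$, infinitesimal rigid motions solve \eqref{op}. Suppose that $u$ is not one of them. If its profile satisfies $e(\Phi)=0$, then $\Phi$ is a rigid motion, of degree $0$ or $1$. In that case we replace $u$ by $u-\Phi\not\equiv0$, which has the same strain and a profile of higher degree. After at most two such steps we reach a profile $\Phi\in\cV_k$ with $e(\Phi)\ne0$. Here $k\ge1$, because $\cV_0$ consists of constants. By Theorem \ref{t:asym}, the limit in the statement equals $\int_{B_1\setminus\tG}\mathbb C_0\nabla\Phi:\nabla\Phi\,dy$, which is positive.
\end{proof}

\end{document}
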